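\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\Help}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\area}{area}

\title{Sharp metastability for bootstrap percolation\\ on rhombus tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2-neighbour bootstrap percolation on a tiling, a tile becomes permanently infected once two adjacent tiles are. Esnay, Lutfalla and Theyssier proved that, on a rhombus tiling with finitely many edge directions, any initial density $p>0$ almost surely infects every tile.

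We determine how long this takes. On every rhombus tiling with angles bounded away from zero, the infection time $\tau$ of a tile is $\exp(\Theta(1/p))$ and the transition is sharp. On every multigrid tiling, $p\log\tau$ converges in probability to a constant, as in Holroyd's theorem for the square grid. We give this constant in closed form for Penrose tilings (about $2.565$) and for the rhombille tiling ($\pi^2/6$). For general tilings the limit need not exist. We also remove the positive correlation hypothesis from the almost sure result.

The proofs measure an infected cluster by the number of chains that cross it. They rest on an induction over clusters that needs no symmetry, and on the isoperimetric inequality for polygons.
\end{abstract}

\section{Introduction}

Bootstrap percolation goes back to Chalupa, Leath and Reich \cite{CLR}. In its 2-neighbour version, the vertices of a graph are initially infected independently with probability $p$. At each step the infection reaches every vertex with two infected neighbours, and no vertex heals. One asks whether a given vertex is ever infected and, if so, at what time $\tau$.

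On the square grid the answer came in three stages. Van Enter \cite{Ent} proved that $\tau$ is almost surely finite for every $p>0$. Aizenman and Lebowitz \cite{AL} showed that $\log\tau$ is of order $1/p$. Holroyd \cite{Hol} then proved that $p\log\tau\to\pi^2/18$ in probability; see \cite{HT} for finer asymptotics. For other rules on $\ZZ^2$, the order of $\log\tau$ is known for all critical rules \cite{BDMS}, and Duminil-Copin and Hartarsky \cite{DH} proved that a limiting constant exists for a wide class of isotropic rules. All these works use translation invariance.

On other tilings, attention has centred on the first stage. Tilings by regular polygons are treated in \cite{BC}. The work closest to ours is that of Esnay, Lutfalla and Theyssier \cite{ELT}. They prove almost sure invasion on every rhombus tiling with finitely many edge directions, for every initial measure that is finitely dependent, non-vanishing and positively correlated. Their theorem gives no estimate of $\tau$.

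In this paper we carry all three stages over to rhombus tilings. Suppose that the angles of the tiles are bounded away from zero. The edge directions can then be grouped into a finite number $d$ of families; if there are finitely many directions, $d$ may be taken to be their number.
\begin{itemize}
\item Invasion is almost sure for every finitely dependent non-vanishing measure (Theorem~\ref{th:invasion}). Neither positive correlation nor finiteness of the set of directions is needed.
\item With high probability as $p\to0$,
\[\frac{\pi^2}{48}-o(1)\le p\log\tau\le\frac{d\pi^2}{18}+o(1),\]
and the transition is sharp in $p$ (Theorem~\ref{th:time}).
\item On every multigrid tiling, $p\log\tau$ converges in probability to a constant $\lambda$ given by a variational formula (Theorem~\ref{th:multigrid}).
\item For every Penrose tiling, writing $\ph=(1+\sqrt5)/2$,
\begin{equation}\label{eq:penrose}
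\lambda=\frac{5\pi^2}{12}\left(\frac1{\ph^3}+2\ph^3\log\frac{10-3\sqrt5}{1+\sqrt5}+\ph^2\log\frac{10-3\sqrt5}{3}\right)\approx2.565 .
\end{equation}
For the rhombille tiling, whose adjacency graph is the kagome lattice, $\lambda=\pi^2/6$, so the bound $d\pi^2/18$ is attained for $d=3$ (Theorem~\ref{th:explicit}).
\end{itemize}
Thus the scale $\exp(\Theta(1/p))$ is common to all these tilings, while the constant depends on the tiling.

Several ingredients come from earlier work. Our description of stable clusters is a variant of the chain-convexity of \cite{ELT}, and the last step of Theorem~\ref{th:invasion} is their polka dot technique. The merging of clusters and the use of disjoint occurrence come from \cite{AL,Hol}. The crossing costs and the variational formula are modelled on \cite{Hol,DH}. Like Hartarsky and Teixeira \cite{HT}, we avoid Holroyd's hierarchies; here they are replaced by an induction with steps of bounded size, valid on any tiling.

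\paragraph*{Contents of the paper.} Sections~\ref{sec:process} and~\ref{sec:tilings} present the process and the tilings. Section~\ref{sec:general} treats arbitrary tilings, first geometrically and then probabilistically. Section~\ref{sec:multigrid} treats multigrids, and Section~\ref{sec:open} lists what remains open. Two examples show that hypotheses on the tiling are needed. In Appendix~\ref{app:hyperbolic}, invasion fails on a rhombus tiling with arbitrarily small angles. In Appendix~\ref{app:oscillation}, $p\log\tau$ has no limit on a tiling with three edge directions.

\section{The bootstrap process and its initial measures}\label{sec:process}

Let $G$ be a 4-regular graph. We identify a configuration with its set $A$ of infected vertices, and put
\[F(A)=A\cup\{v: v\text{ has at least two neighbours in }A\}.\]
The \emph{closure} of $A$ is $[A]=\bigcup_nF^n(A)$, and $A$ is \emph{stable} if $[A]=A$. Connected components of a stable set are stable. The \emph{infection time} of $v$ is $\tau_v=\inf\{n:v\in F^n(A)\}$. \emph{Invasion} is the event $I$ that $[A]$ contains every vertex.

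The Bernoulli measure of density $p$ is denoted by $\mu_p$. A measure $\mu$ is \emph{$k$-dependent} ($k$-Markov in \cite{ELT}) if the restrictions of $A$ to sets at distance at least $k$ are independent. It is \emph{non-vanishing} if, for each radius, the probability that a ball of that radius is contained in $A$ has a positive lower bound independent of the centre. A finite set $S$ contains at least $|S|/5^k$ vertices at mutual distance more than $k$. Hence a measure with both properties satisfies, for some $\beta<1$,
\begin{equation}\label{eq:decay}
\mu(A\cap S=\emptyset)\le\beta^{|S|}.
\end{equation}

We use four standard inequalities for increasing events depending on finitely many vertices. The first three are in \cite[Chapter 2]{Gri}, and the last is a case of \cite{Fin}.
\begin{itemize}
\item \emph{Harris:} $\mu_p(E\cap E')\ge\mu_p(E)\mu_p(E')$.
\item \emph{Van den Berg--Kesten (BK):} the probability that $A$ contains two disjoint sets, one in $E$ and one in $E'$, is at most $\mu_p(E)\mu_p(E')$.
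\item \emph{Change of density:} $\mu_{p'}(E)\ge\mu_p(E)^{\log p'/\log p}$ for $0<p\le p'<1$.
\item \emph{Finner:} if each vertex is involved in at most two of the events $E_i$, then $\mu_p(\bigcap_iE_i)\le\prod_i\mu_p(E_i)^{1/2}$.
\end{itemize}
Throughout, $f(z)=-\log(1-e^{-z})$. This function is positive, decreasing and convex, and $\int_0^\infty f=\pi^2/6$. A set of $n$ vertices meets $A$ with $\mu_p$-probability at least $e^{-f(pn)}$.

\section{Rhombus tilings and multigrids}\label{sec:tilings}

A \emph{rhombus tiling} $\T$ is a locally finite edge-to-edge tiling of the plane by rhombuses of unit side. The process runs on the graph $G$ whose vertices are the tiles, two tiles being adjacent when they share an edge. Outside Appendix~\ref{app:hyperbolic}, we assume that $\T$ has \emph{bounded angles}: all angles are at least some $\vartheta>0$.

A \emph{chain} is a bi-infinite sequence of tiles obtained by always leaving a tile through the edge opposite to the one used to enter it. The edges crossed are parallel, and give the \emph{edge direction} of the chain. We draw a chain as the broken line through the midpoints of these edges. This is a planar drawing of $G$, in which each tile is the crossing point of two chains.

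\begin{definition}[Families]
Cover the edge directions, taken modulo $\pi$, by $d$ disjoint arcs (possibly single points), none of which contains both directions of a tile. A \emph{family} consists of the chains with edge direction in one arc.
\end{definition}
This is possible with $d=\lceil\pi/\vartheta\rceil$, and also with $d$ equal to the number of edge directions when that is finite. The next lemma is classical \cite{Ken,KS}.

\begin{lemma}[Chains]\label{lem:chains}
The chains of a family are disjoint graphs of continuous functions over a common axis, and so are totally ordered. Two chains cross at most once.
\end{lemma}
\begin{proof}
Let $\chi$ be a chain with edge vector $e$. Its steps are edge vectors $e'$ for which $\det(e,e')$ has constant sign. Their directions lie outside the arc of $e$. So if $e_0$ is the midpoint of that arc, $\det(e_0,e')$ has constant sign and is bounded away from $0$. Thus $\chi$ is a graph over the axis $e_0^\perp$. Chains of one family share no tile by definition. Finally, all crossings of a given chain $\chi'$ are made by $\chi$ with the same step $e'$, hence from the same side of $\chi'$. So there is at most one.
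\end{proof}

Each chain therefore splits the plane into two open \emph{half-planes}. The tiles in a half-plane form a stable set, and they form an interval on every chain.

Let $B(x,r)$ be the set of tiles whose centre is within Euclidean distance $r$ of the centre of $x$. Every point of a tile is at distance less than $1$ from its centre, adjacent centres are at distance at most $1$, and $cr^2\le|B(x,r)|\le Cr^2$ for $r\ge1$. The tiles meeting a segment, a circle or a disc form a connected set. Here and below, $c$ and $C$ denote positive constants that depend only on $\T$ and may change from line to line. Asymptotic notation refers to $p\to0$ with other parameters fixed, unless stated otherwise, and is uniform in the position in the tiling.

\begin{definition}[Multigrid]
Let $\xi_0,\dots,\xi_{d-1}$ be pairwise non-parallel non-zero vectors, $d\ge2$, and let $\theta_j(x)=\langle x,\xi_j\rangle+\gamma_j$ with $\gamma_j\in\RR$. The lines $\{\theta_j=k\}$, $k\in\ZZ$, form a \emph{multigrid} if no three of them meet. We write $U=\{\pm\xi_j\}$. The multigrid is \emph{equiangular} if $U$ is the vertex set of a regular $2d$-gon inscribed in the unit circle.
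\end{definition}

De Bruijn \cite{Bru81,Bru86} associates with a multigrid a rhombus tiling with edge vectors $\xi_j/|\xi_j|$, called a \emph{multigrid tiling}. Its chains correspond to the lines and its tiles to the crossing points. Two tiles are adjacent when they are consecutive on a line. Equiangular multigrids give the square grid for $d=2$ and the rhombille tiling for $d=3$. They give Penrose tilings for $\xi_j=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5)$ and $\sum_j\gamma_j=0$. Every finite patch of a Penrose tiling occurs, up to isometry, in every other Penrose tiling \cite[Chapter 10]{GS}.

\section{Infection time on arbitrary rhombus tilings}\label{sec:general}

A finite stable cluster crossed by $n$ chains is surrounded by $2n$ tiles, lying on at most $2d$ chains. One of these chains can therefore be crossed with probability at least $1-e^{-pn/d}$, and this gives our upper bounds on $\tau$. The lower bounds come from the subadditivity of $n$ when clusters merge.

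\subsection{Geometry and combinatorics of clusters}

\begin{definition}[Clusters and droplets]
A \emph{cluster} is a non-empty connected stable set $D$ of tiles, and a \emph{droplet} is a finite cluster. The \emph{wall} of $D$ is the set of tiles outside $D$ adjacent to $D$. We write $n(D)$ for the number of chains meeting $D$. The other chains are \emph{outer}. Each of them has a \emph{near} half-plane, which contains $D$, and a \emph{far} one.
\end{definition}

A single tile is a droplet with $n=2$. The first two lemmas are a form of the chain-convexity results of \cite[Section 4.1]{ELT}.

\begin{lemma}[Wall tiles]\label{lem:wall}
Let $w$ be a wall tile of a cluster $D$, adjacent to $x\in D$. Then the chain through $w$ that does not contain $x$ is outer.
\end{lemma}
\begin{proof}
Call \emph{bridge} a cycle of $G$ made of consecutive tiles $w_1,\dots,w_j\notin D$ of a chain $\chi$, followed by a path in $D$ starting at the next tile $z$ of $\chi$. If the lemma fails, there is a bridge with $w_1=w$. Choose a bridge enclosing as few faces as possible.

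By stability $j\ge2$, so the cycle runs along $\chi$ on both sides of $w_j$. The second chain $\chi'$ through $w_j$ thus enters the interior of the cycle. It must meet the cycle again, and it cannot do so on $\chi$. Hence it reaches $D$, at a first tile $z'$, inside or on the cycle. There is a path in $D$ from $z'$ to $z$ that stays inside or on the cycle: follow any path in $D$ until it hits the cycle, and then follow the cycle. Together with the part of $\chi'$ from $w_j$ to $z'$, it forms a bridge. This bridge avoids $w_{j-1}$, so it encloses fewer faces, a contradiction.
\end{proof}

\begin{lemma}[Shape of clusters]\label{lem:shape}
Let $D$ be a cluster.
\begin{enumerate}
\item $D$ is the set of tiles lying in all near half-planes. In particular it meets each chain in an interval.
\item A tile is in the wall if and only if it lies on one outer chain and in the near half-planes of all the others. The wall is a disjoint union of at most $2d$ intervals of distinct outer chains, called the \emph{sides} of $D$.
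\item If $D$ is a droplet, its wall has $2n(D)$ tiles, and $|D|\le n(D)^2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y\notin D$ lie on no outer chain. Walk along a chain from $D$ to $y$. By Lemma~\ref{lem:wall} we cross an outer chain on leaving $D$, and we cannot cross it back. So $y$ is in a far half-plane.

(2) The condition is necessary by Lemma~\ref{lem:wall}. If $y$ satisfies it, the second chain through $y$ contains a tile of $D$. By (1), all tiles strictly between that tile and $y$ are in $D$, so $y$ is in the wall. The condition defines an interval on each outer chain. In each family it can hold only on the closest outer chain on either side of $D$. We call these the \emph{bounding chains}.

(3) Each chain meeting $D$ leaves it by two edges of $G$. By stability, distinct edges lead to distinct wall tiles. A tile of $D$ is determined by its two chains.
\end{proof}

The \emph{helpers} of a set of tiles of an outer chain are these tiles together with their neighbours in the far half-plane.

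\begin{lemma}[Growing, merging and counting]\label{lem:ops}
\leavevmode
\begin{enumerate}
\item The closure of a finite non-empty connected set $S$ is a droplet meeting the same chains as $S$.
\item If $\sigma$ is a side of a droplet $D$, then $D^\sigma=[D\cup\sigma]$ is a droplet with $n(D^\sigma)=n(D)+1$. The side has at least $\frac32|\sigma|$ helpers, and $D^\sigma\subset[D\cup\{x\}]$ for each helper $x$.
\item If two droplets $D_1,D_2$ are at graph distance at most $2$, then $[D_1\cup D_2]$ is a droplet meeting at most $n(D_1)+n(D_2)$ chains.
\item Given a droplet $D$, at most $(m+1)^{2d}$ droplets $D'\subset D$ satisfy $|n(D')-n(D)|\le m$, and likewise for $D'\supset D$. If $D'\subsetneq D$, then $n(D')<n(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The closure is connected and stays in every half-plane containing $S$. It is finite because it meets finitely many chains.

(2) The first claim follows from (1). Each tile of $\sigma$ has one far neighbour, and a tile off a chain has at most two neighbours on it. This gives the count. Each tile of $\sigma$ also has a neighbour in $D$. So a helper infects one tile of $\sigma$, and then the whole interval.

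(3) If $D_1\cup D_2$ is connected, apply (1). Otherwise apply it to $D_1\cup D_2\cup\{w\}$, where $w$ is a common neighbour. Either both chains through $w$ meet $D_1\cup D_2$, or one of them meets both $D_1$ and $D_2$. The bound holds in each case.

(4) Between nested droplets, each of the $2d$ bounding chains moves outward by some number of places in its family (we add a fictitious chain at infinity if one is missing). These numbers add up to the difference of the values of $n$. By Lemma~\ref{lem:shape}(1) they determine either droplet from the other.
\end{proof}

We will use two constructions. The \emph{greedy growth} from a droplet repeatedly replaces $D$ by $D^\sigma$, where $\sigma$ is a longest side. Starting from $D_2=\{x\}$, it gives droplets $D_n$ with $n(D_n)=n$ and pairwise disjoint sides $\sigma_n\subset D_{n+1}\setminus D_n$. By Lemma~\ref{lem:shape}, $|\sigma_n|\ge n/d$.

The \emph{merging process} starts from the tiles of a finite set $S$. As long as two of the current droplets are at distance at most $2$, it replaces them by the closure of their union. It ends with the components of $[S]$. Each component $D$ is thus the root of a binary tree whose leaves are the tiles of $S\cap D$, and each node is the closure of the leaves below it. By Lemma~\ref{lem:ops}(3), there are at least $n(D)/2$ leaves. Descending always to the child with larger $n$ gives the Aizenman--Lebowitz property:
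\begin{equation}\label{eq:AL}
\text{if }2\le k\le n(D),\text{ then some node }D'\text{ satisfies }k\le n(D')\le2k .
\end{equation}

\begin{lemma}[Long sides]\label{lem:long}
Let $D$ be a cluster that meets $B(x,r)$ without containing it. If $\ell$ is a positive integer and $n(D)\ge d\ell$, then the wall contains $\ell$ consecutive tiles of a chain inside $B(x,r+5d\ell)$. The wall of an infinite cluster other than $\T$ contains a half-chain.
\end{lemma}
\begin{proof}
It suffices to find $2d\ell$ wall tiles in $B(x,r+4d\ell+1)$, for then a side with at least $\ell$ tiles meets this ball. Consider the circles of radii $r+2i$ about $x$, for $1\le i\le2d\ell$. If $D$ lies inside the largest one, take the whole wall. Otherwise each circle meets a tile of $D$. Each also meets a tile outside $D$, since a tile of $B(x,r)\setminus D$ starts a half-chain avoiding $D$. So each circle meets a wall tile, and these tiles are distinct. For an infinite cluster, let $\ell\to\infty$: one of the finitely many sides is infinite.
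\end{proof}

\subsection{Almost sure invasion}

Without positive correlation, an infected ball might make the surrounding tiles likely to be healthy. We therefore start the growth from a sparse seed, which influences only a fraction of each later side.

\begin{theorem}[Invasion]\label{th:invasion}
Let $\T$ be a rhombus tiling with bounded angles. If $\mu$ is non-vanishing and $k$-dependent for some $k$, then $\mu(I)=1$.
\end{theorem}
\begin{proof}
By \eqref{eq:decay}, almost surely $A$ meets each of the countably many half-chains. By Lemma~\ref{lem:long}, it is enough to show that $[A]$ almost surely has an infinite component.

Consider the greedy growth from a tile $x$, and put $\sigma_1=\{x\}$ and $V=5^k$. Let $N$ be large in terms of $d$ and $k$. Choose $x_j\in\sigma_j$ uniformly and independently for $j\le N$. For $n>N$, let $Y_n$ count the pairs $(j,y)$ with $y\in\sigma_n$ at graph distance at most $k$ from $x_j$. The $\sigma_j$ are disjoint, and $|\sigma_j|\ge8V$ for $j\ge8dV$, so
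\[\mathbb E Y_n\le8dV^2+\frac{V|\sigma_n|}{8V}\le\frac{|\sigma_n|}4 .\]
Now $Y_n$ is a sum of $N$ independent variables with values in $[0,V]$. By Hoeffding's inequality it exceeds $|\sigma_n|/2$ with probability at most $\exp(-n/(8d^2V^2))$. The sum over $n>N$ is less than $1$. We can thus fix $S=\{x_1,\dots,x_N\}$ so that, for every $n>N$, the set $\sigma_n'$ of tiles of $\sigma_n$ at distance more than $k$ from $S$ has at least $n/(2d)$ elements.

For $N<M\le\infty$, let $E_x^M$ be the event that $S\subset A$ and that $A$ meets $\sigma_n'$ for all $N<n<M$. On $E_x^\infty$, the component of $x$ in $[A]$ is infinite. The set $S$ lies within bounded distance of $x$, so $\mu(S\subset A)\ge\alpha$ for some $\alpha>0$ independent of $x$. Put $\eps_M=\sum_{n\ge M}\beta^{n/(2d)}$, and take $N$ large enough that $\eps_N\le1/2$. Then $k$-dependence and \eqref{eq:decay} give
\[\mu(E_x^M)\ge\alpha/2,\qquad\mu(E_x^M\setminus E_x^\infty)\le\eps_M .\]
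For finite $M$, the events $E_x^M$ attached to $j$ sufficiently distant tiles are independent. So the probability that there is no infinite component is at most $(1-\alpha/2)^j+j\eps_M$. Let $M\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Probabilistic estimates}

From now on the measure is $\mu_p$, with $p$ small. A droplet $D$ is \emph{internally filled} if $[A\cap D]=D$, and $q(D)$ is the probability of this event. Put $r=2p^{-8}$. The \emph{nucleation event} $\Nuc_x$ is that $x$ lies in a component of $[A\cap B(x,r)]$ meeting at least $p^{-4}$ chains.

\begin{lemma}[First bounds]\label{lem:first}
For every tile $x$ and $2\le k\le p^{-4}$,
\begin{gather}
\mu_p(\Nuc_x)\le p^{-C}\sup\{q(D):k\le n(D)\le2k\},\label{eq:Nq}\\
p\,e^{-d\pi^2/(9p)}\le\mu_p(\Nuc_x)\le e^{-c/p}.\label{eq:Nbounds}
\end{gather}
If $n=n(D)\le1/(ep)$, then $q(D)\le(enp)^{n/2}$. The probability that $x$ lies in an internally filled droplet meeting at most $p^{-4}$ chains is $o(1)$.
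\end{lemma}
\begin{proof}
Inequality \eqref{eq:Nq} is a union bound, using \eqref{eq:AL} and Lemma~\ref{lem:ops}(4). An internally filled droplet contains at least $j=\lceil n/2\rceil$ tiles of $A$, so $q(D)\le\binom{|D|}jp^j\le(enp)^{n/2}$. Taking $k=1/(4ep)$ gives the upper bound in \eqref{eq:Nbounds}.

In the last claim, the droplets with $n>1/(2ep)$ are handled in the same way, since they lie in $B(x,r)$. The others contribute at most $\sum_{2\le n\le1/(2ep)}n^{2d}(enp)^{n/2}$, which tends to $0$ by dominated convergence.

Finally, $\Nuc_x$ occurs if $A$ contains $x$ and a helper of each side $\sigma_n$, $2\le n<p^{-4}$, of the greedy growth. By the Harris inequality this has probability at least $p\exp(-\sum_{n\ge2}f(\frac{3pn}{2d}))\ge p\exp(-\frac{2d}{3p}\cdot\frac{\pi^2}6)$.
\end{proof}

\begin{lemma}[From nucleation to infection time]\label{lem:time}
Let $t$ be a tile, $1\le T\le\exp(p^{-3/2})$ and $p'\ge p$. Put $\Sigma_{p'}(T)=\sum_{x\in B(t,T)}\mu_{p'}(\Nuc_x)$, where $\Nuc_x$ is still defined in terms of $p$. Then, uniformly,
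\[\mu_p(\tau_t\le T)\le\Sigma_p(T)+o(1),\qquad
\mu_{p'}(\tau_t>p^{-33}T)\le\exp\bigl(-p^{17}\Sigma_{p'}(T)\bigr)+o(1).\]
\end{lemma}
\begin{proof}
If $\tau_t\le T$, then $t$ lies in a component of $[A\cap B(t,T)]$. Outside an event of probability $o(1)$, this component meets at least $p^{-4}$ chains. By \eqref{eq:AL} it has a node with $p^{-4}\le n\le2p^{-4}$, hence with at most $r$ tiles. Then $\Nuc_x$ holds for any leaf $x$ of that node. This proves the first inequality.

The tiles can be split into $Cr^2\le p^{-17}$ classes, within each of which the balls $B(x,r)$ are disjoint. So with probability at least $1-\exp(-p^{17}\Sigma_{p'}(T))$, the event $\Nuc_{x_0}$ holds for some $x_0\in B(t,T)$. Put $\ell=\lceil p^{-3}\rceil$. With probability $1-o(1)$, the set $A$ meets every run of $\ell$ consecutive tiles of a chain in $B(t,T+3r)$. Assume both events.

Join $x_0$ to $t$ by a path $x_0,x_1,\dots$ of at most $CT$ tiles in $B(t,T+1)$. Put
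\[S_0=A\cap B(x_0,2r),\qquad S_i=B(x_{i-1},r)\cup\bigl(A\cap B(x_i,2r)\bigr).\]
The component of $x_i$ in $[S_i]$ meets at least $d\ell$ chains. For $i=0$ this follows from $\Nuc_{x_0}$, and for $i\ge1$ the component has at least $(r-2)^2$ tiles. Its wall avoids $S_i$, so by Lemma~\ref{lem:long} it contains $B(x_i,r)$. Moreover $S_i$ lies in a connected set of $Cr^2$ tiles, so $[S_i]$ has at most $Cr^4$ tiles, and is reached from $S_i$ in at most that many steps. Hence $\tau_t\le CTr^4\le p^{-33}T$.
\end{proof}

Since $|B(t,T)|$ is of order $T^2$, we obtain the following rule, for any $\eps>0$:
\begin{equation}\label{eq:rule}
\begin{aligned}
\sup\nolimits_x\mu_p(\Nuc_x)\le e^{-(2a+o(1))/p}&\ \Longrightarrow\ \mu_p(p\log\tau_t<a-\eps)\to0,\\
\inf\nolimits_x\mu_p(\Nuc_x)\ge e^{-(2a+o(1))/p}&\ \Longrightarrow\ \mu_p(p\log\tau_t>a+\eps)\to0 .
\end{aligned}
\end{equation}

We now give our main tool for bounding $q(D)$. For droplets $D\subset D'$, call a chain \emph{new} if it meets $D'$ but not $D$. For a new chain $\chi$, let $H_\chi$ be the set of helpers of $\chi\cap D'$, the far half-plane being taken with respect to $D$. Let $\Help(D,D')$ be the event that $A$ meets $H_\chi$ for every new $\chi$.

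\begin{proposition}[Potentials]\label{prop:potential}
Fix $R,M,\eta>0$. For each small $p$, let $\Phi$ be a real function on droplets. Suppose that the following hold whenever the droplets involved meet at most $2R/p$ chains.
\begin{enumerate}
\item[(a)] $\Phi(D)\le Mn(D)$, and $\Phi(D')-\Phi(D)\le M(n(D')-n(D))$ for $D\subset D'$.
\item[(b)] $\Phi([D_1\cup D_2])\le\Phi(D_1)+\Phi(D_2)+M$ if $D_1$ and $D_2$ are at distance at most $2$.
\item[(c)] For each large fixed integer $m$, uniformly over $D\subset D'$ with $m\le n(D')-n(D)\le2m$,
\[\mu_p(\Help(D,D'))\le e^{\Phi(D)-\Phi(D')-\eta m}+o(1).\]
\end{enumerate}
Then, for small $p$, we have $q(D)\le e^{-\Phi(D)}$ whenever $R/p\le n(D)\le2R/p$.
\end{proposition}
\begin{proof}
Put $\nu=4d+1$. Fix $m>4\nu$ such that (c) holds and $(2m+1)^{2d}e^{-\eta m}\le1/2$. We prove by induction on $n=n(D)$ that
\begin{equation}\label{eq:induction}
q(D)\le p^\nu e^{-\Phi(D)}\qquad\text{for }m\le n\le2R/p .
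\end{equation}
Let $c_0=e^{-2M-1}/2$. If $n\le c_0/p$, Lemma~\ref{lem:first} and (a) give $q(D)e^{\Phi(D)}\le(e^{2M+1}np)^{n/2}$. This is $O(p^{m/4})$ for $n\le p^{-1/2}$, and at most $2^{-n/2}$ for larger $n$. So \eqref{eq:induction} holds in this range.

Now let $n>c_0/p\ge3m$, and suppose that $D$ is internally filled. Run the merging process on a minimal subset of $A$ with closure $D$. Every node other than the root is then strictly smaller than $D$. Put $D_0=D$, and let $D_i,E_i$ be the children of $D_{i-1}$, with $n(E_i)\le n(D_i)$. Stop at the first $i\ge1$ such that $n(E_i)\ge m$ or $n(D_i)\le n-m$.

\emph{Case 1: $n(E_i)\ge m$.} The droplets $D_i$ and $E_i$ are internally filled by disjoint sets, and the induction hypothesis applies to both. Since $n(D_{i-1})>n-m$, conditions (a) and (b) give $\Phi(D)\le\Phi(D_i)+\Phi(E_i)+M(m+1)$. There are $O(p^{-4d})$ possible pairs. By the BK inequality, this case has probability
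\[O(p^{-4d})\,p^{2\nu}e^{-\Phi(D)}=o(1)\,p^\nu e^{-\Phi(D)}.\]

\emph{Case 2: $n(E_j)<m$ for all $j\le i$.} Then $m\le n-n(D_i)\le2m$. Let $\chi$ be a new chain for the pair $D_i\subset D$. For some $j\le i$, it meets $D_{j-1}$ but not $D_j$. By the proof of Lemma~\ref{lem:ops}(3), it passes through $E_j$ or through a common neighbour of $D_j$ and $E_j$. If $E_j$ is a leaf, this leaf therefore belongs to $H_\chi$. Otherwise $E_j$ contains two sibling leaves. They are at distance at most $2$ from each other and at most $m^2$ from $\chi\cap D$.

Let $\mathcal P$ be the event that $A$ contains such a pair of tiles for some new chain. The new chains have at most $2mn=O(1/p)$ tiles in $D$, so $\mu_p(\mathcal P)=O(p)$. We have shown that the leaves of $E_1,\dots,E_i$ realise the event $\Help(D_i,D)\cup\mathcal P$. They are disjoint from the leaves that fill $D_i$. By the BK inequality, the induction hypothesis, (c) and (a), this case has probability at most
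\[\sum_{D_i}p^\nu e^{-\Phi(D_i)}\bigl(e^{\Phi(D_i)-\Phi(D)-\eta m}+o(1)\bigr)
\le(2m+1)^{2d}\bigl(e^{-\eta m}+o(1)e^{2Mm}\bigr)p^\nu e^{-\Phi(D)}.\]
The two cases add up to at most $(\frac12+o(1))p^\nu e^{-\Phi(D)}$, which proves \eqref{eq:induction}.
\end{proof}

\begin{theorem}[Infection time]\label{th:time}
Let $\T$ be a rhombus tiling with bounded angles and $d$ families, and let $\eps>0$. For all sufficiently small $p$ and every tile $t$:
\begin{enumerate}
\item $\displaystyle\mu_p\Bigl(\frac{\pi^2}{48}-\eps\le p\log\tau_t\le\frac{d\pi^2}{18}+\eps\Bigr)\ge1-\eps$;
\item for every $T\ge1$, if $\mu_p(\tau_t\le T)\ge\eps$, then $\mu_{(1+\eps)p}(\tau_t\le p^{-33}T)\ge1-\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The upper bound follows from \eqref{eq:Nbounds} and \eqref{eq:rule}. For the lower bound, fix $\delta\in(0,1)$, and put $R=1/\delta$ and
\[\Phi(D)=\frac{1-\delta}{2p}\int_0^{pn(D)}f(2z+\delta)\dd z .\]
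This is an increasing concave function of $n(D)$ with bounded slope, so (a) and (b) hold.

To check (c), let $n=n(D)$ and $m'=n(D')-n\in[m,2m]$. Remove from the sets $H_\chi$ all crossings of two new chains, and the neighbours of these crossings. This concerns $O(1)$ tiles, so it changes the probability by $o(1)$. A tile remaining in $H_\chi$ is either the crossing of $\chi$ with a chain meeting $D$, or the next tile on that chain going away from $D$. So at most $2n$ tiles remain. Moreover, a tile $x$ remains in at most two of the sets. Indeed, a new chain through $x$ accounts only for itself, and a chain through $x$ that meets $D$ accounts only for the chain crossing it just before $x$. Finner's inequality gives
\[\mu_p(\Help(D,D'))\le\bigl(1-(1-p)^{2n}\bigr)^{m'/2}+o(1)\le e^{-m'f(2pn+\delta)/2}+o(1).\]
This implies (c) with $\eta=\frac\delta2f(4R+\delta)$. As $\delta\to0$, the value of $p\Phi$ at $n=R/p$ tends to $\frac12\int_0^\infty f(2z)\dd z=\pi^2/24$. We conclude by Proposition~\ref{prop:potential}, \eqref{eq:Nq} and \eqref{eq:rule}.

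(2) By (1) we may assume $T\le\exp(p^{-3/2})$. Lemma~\ref{lem:time} gives $\Sigma_p(T)\ge\eps/2$. Let $p'=(1+\eps)p$. The change of density inequality and \eqref{eq:Nbounds} give
\[\mu_{p'}(\Nuc_x)\ge\mu_p(\Nuc_x)\exp\Bigl(\frac{c\log(1+\eps)}{p\log(1/p)}\Bigr).\]
So $p^{17}\Sigma_{p'}(T)\to\infty$, and the second inequality of Lemma~\ref{lem:time} applies.
\end{proof}

\section{The threshold constant on multigrid tilings}\label{sec:multigrid}

We fix a multigrid and work in its plane. Chains are now straight lines and tiles are points. Adjacent tiles are at bounded distance, and a unit disc contains a bounded number of tiles. We first find the cost of crossing parallel lines, then optimise over the ways of growing a polygon, and finally solve this problem in symmetric cases.

\subsection{The cost of crossing lines}

Fix $u\in U$, and number the lines $\chi_k$ normal to $u$ in the direction of $u$. A \emph{window} $J$ is a strip parallel to $u$, and $|J|$ is its width. Let $H_k(J)$ consist of the tiles of $\chi_k\cap J$ and their neighbours on the side towards which $u$ points, which we call the far side. This set lies between $\chi_k$ and $\chi_{k+1}$, both included. So $H_k(J)\cap H_{k'}(J)=\emptyset$ when $|k-k'|\ge2$.

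\begin{lemma}[Densities of helpers]\label{lem:density}
There are numbers $a_k\in[c,C]$ and $b_k\in[0,C]$ such that, as $|J|\to\infty$,
\[|H_k(J)|/|J|\to a_k,\qquad|H_k(J)\cap H_{k+1}(J)|/|J|\to b_k,\]
uniformly in $k$ and in the position of $J$. Each of the sequences $(a_k)$ and $(b_k)$ lies between two real trigonometric polynomials in $k$ whose means are arbitrarily close.
\end{lemma}
\begin{proof}
Up to a bounded error, each cardinality is a sum of weights over the tiles $x\in\chi_k\cap J$. Let $y$ be the far neighbour of $x$. The first weight is $3/2$ if $y$ has two neighbours on $\chi_k$, and $2$ otherwise. The second is $1$ if $y\in\chi_{k+1}$, and $0$ otherwise. This gives the bounds on $a_k$ and $b_k$.

A weight depends only on the order of the crossings on the lines near $x$. It is thus a function $\psi$ of $\Theta(x)=(\theta_j(x))_j\in(\RR/\ZZ)^d$, constant on finitely many convex pieces defined by linear inequalities. The crossings of the lines $\chi_k$ with one other family form a translate of a lattice, on which $\Theta=\Theta_0+kv+lv'$. It suffices to study the averages of $\psi(\Theta_0+kv+lv')$ over long intervals of integers $l$.

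The sequence $(lv')$ is equidistributed in the closure $\Gamma$ of $\ZZ v'$, which is a finite union of translates of a torus. In linear coordinates on $\Gamma$, every translate of $\psi$ is constant on a bounded number of convex pieces. Equidistribution in a cube is uniform over convex sets \cite[Chapter 2, \S1]{KN}. So the averages converge uniformly to the mean of $\psi$ on $\Theta_0+kv+\Gamma$.

For the same reason, $\psi(\Theta_0+\cdot)$ is Riemann integrable on the closure of $\ZZ v+\ZZ v'$. On this group it lies between two trigonometric polynomials with arbitrarily close means. Averaging them over $\Gamma$ gives the last claim.
\end{proof}

\begin{lemma}[Crossing cost]\label{lem:cost}
There is a continuous non-increasing function $g_u:(0,\infty)\to(0,\infty)$ with the following property. For every $\eps>0$ and compact interval $Q\subset(0,\infty)$, there is $C_1$ such that, for each fixed $m$ and small enough $p$,
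\[\bigl|\log\mu_p\bigl(A\text{ meets each of }H_{k+1}(J),\dots,H_{k+m}(J)\bigr)+mg_u(z)\bigr|\le\eps m+C_1\]
for all $k$, all $z\in Q$ and all windows of width $z/p$. If all the $b_k$ vanish, $g_u(z)$ is the mean over $k$ of $f(a_kz)$.
\end{lemma}
\begin{proof}
By inclusion--exclusion and Lemma~\ref{lem:density}, the probability converges uniformly to
\[e^{-X(k,m,z)}:=\sum_{S\subset\{k+1,\dots,k+m\}}(-1)^{|S|}\exp\Bigl(-z\sum_{i\in S}a_i+z\sum_{i,\,i+1\in S}b_i\Bigr).\]
Let $C_0=f(c\min Q)$. The Harris inequality and the independence of alternate lines give $\frac m2f(Cz)\le X(k,m,z)\le C_0m$. In particular the logarithms also converge uniformly. The Harris inequality, and the independence obtained by dropping the line $k+m+1$, give
\[0\le X(k,m,z)+X(k+m,m',z)-X(k,m+m',z)\le C_0 .\]
Cut the lines into blocks of length $j$, and average over the $j$ possible offsets. This yields
\[\Bigl|\frac{X(k,m,z)}m-\frac1m\sum_{i=k}^{k+m-1}\frac{X(i,j,z)}j\Bigr|\le CC_0\Bigl(\frac1j+\frac jm\Bigr).\]
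For fixed $j$, the quantity $X(i,j,z)$ is a Lipschitz function of $z$ and of finitely many shifts of $(a_i)$ and $(b_i)$. Replacing these sequences by the polynomials of Lemma~\ref{lem:density} makes it almost periodic in $i$, and changes its long averages arbitrarily little. So these averages converge as $m\to\infty$, uniformly in $k$ and $z\in Q$. Letting $j\to\infty$, we see that $X(k,m,z)/m$ converges uniformly to a limit $g_u(z)$ independent of $k$. The stated properties follow.
\end{proof}

\subsection{Growing polygons}

A \emph{polygon} is a non-empty set of the form $K=\{x:\langle x,u\rangle\le c_u\text{ for all }u\in U\}$, possibly a segment or a point. Put $h_u(K)=\max_{x\in K}\langle x,u\rangle$ and $\|K\|=\sum_uh_u(K)$. The \emph{$u$-face} of $K$ is the segment where this maximum is attained, and $L_u(K)$ is its length. Its ends lie on the supporting lines of the two neighbours of $u$ in the cyclic order, so they are linear functions of the numbers $h_{u'}(K)$. Both $h_u$ and $L_u$ are additive under Minkowski sums. Let $Z$ be the polygon centred at $0$ with $L_u(Z)=1$ for all $u$.

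\begin{definition}[The constant $\lambda$]\label{def:lambda}
A \emph{growth} is a family $(K_s)_{0\le s\le1}$ of polygons such that $K_0$ is a point and each $h_u(K_s)$ is continuous, piecewise affine and non-decreasing in $s$. For $\delta>0$, its \emph{cost} is
\[W_\delta=\sum_{u\in U}\int g_u\bigl(L_u(K_s)+\delta\bigr)\dd h_u(K_s).\]
Let $\Psi_\delta(K)$ be the infimum of $W_\delta$ over growths with $K_1\supset K$. Put
\[\Lambda_\delta=\inf\{\Psi_\delta(K):\|K\|\ge1/\delta\},\qquad\lambda=\tfrac12\lim_{\delta\to0}\Lambda_\delta .\]
\end{definition}
The limit exists because $\Lambda_\delta$ can only increase as $\delta$ decreases. The function $\Psi_\delta$ is monotone and invariant under translations.

\begin{lemma}[Subadditivity]\label{lem:psi}
For all polygons, $\Psi_\delta(K+K')\le\Psi_\delta(K)+\Psi_\delta(K')$. If $K\subset K'$, then
\[\Psi_\delta(K')\le\Psi_\delta(K)+\sum_u\bigl(h_u(K')-h_u(K)\bigr)\,g_u\bigl(\min(L_u(K),L_u(K'))+\delta\bigr).\]
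\end{lemma}
\begin{proof}
Take a growth ending at $K^+\supset K$. For the first inequality, continue it by $K^++K'_s$, where $(K_s')$ is a growth with $K'_0=\{0\}$ that covers a translate of $K'$. The faces of $K^++K'_s$ are at least as long as those of $K'_s$.

For the second, continue it by the smallest polygon containing $K^+$ and $P_s=(1-s)K+sK'$. Its number $h_u$ is $\max(h_u(K^+),h_u(P_s))$. This increases only when it equals $h_u(P_s)$, and then its $u$-face contains that of $P_s$.
\end{proof}

\begin{lemma}[Upper bound on nucleation]\label{lem:upper}
We have $\limsup_{p\to0}p\log\sup_x\mu_p(\Nuc_x)\le-2\lambda$.
\end{lemma}
\begin{proof}
Let $K(D)$ be the smallest polygon containing a droplet $D$. As $D$ is connected, it meets the same lines as $K(D)$. Hence $|n(D)-\|K(D)\||\le d$. For $D\subset D'$, the number $m_u$ of new lines lying beyond $D$ in direction $u$ differs from $h_u(K(D'))-h_u(K(D))$ by at most $1$.

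Fix $\delta\in(0,1)$. We apply Proposition~\ref{prop:potential} with $R=2/\delta$ and
\[\Phi(D)=\frac{1-\delta}p\,\Psi_\delta\bigl(pK(D)\bigr).\]
Condition (a) follows from Lemma~\ref{lem:psi}, because $g_u(\cdot+\delta)$ is bounded and points have cost $0$.

For (b), let $D=[D_1\cup D_2]$, and let $x\in D_1$ be at graph distance at most $2$ from $D_2$. By Lemma~\ref{lem:ops}(1), $h_u(K(D))\le\max_ih_u(K(D_i))+C$. Thus $K(D)\subset K(D_1)+K(D_2)-x+CZ$, and Lemma~\ref{lem:psi} gives (b).

For (c), write $K=K(D)$, $K'=K(D')$ and $z_u=p\min(L_u(K),L_u(K'))+\delta$. The $z_u$ lie in a fixed compact interval, on which all the $g_u$ are at least some $g_*>0$. For fixed $m$, the numbers $h_u(K')$ and $h_u(K)$ differ by $O(1)$. So $L_u(K')=L_u(K)+O(1)$, and the new lines in direction $u$ meet $K'$ within distance $O(1)$ of the $u$-face of $K$. For small $p$, their sets $H_\chi$ are therefore contained in $m_u$ consecutive sets $H_k(J_u)$, for one window $J_u$ of width $z_u/p$.

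The sets for opposite directions are disjoint. Those for non-parallel directions share $O(1)$ tiles, which avoid $A$ with probability $1-o(1)$. Independence and Lemma~\ref{lem:cost} give
\[\mu_p(\Help(D,D'))\le\exp\Bigl(-\sum_um_ug_u(z_u)+2\eps m+2dC_1\Bigr)+o(1).\]
On the other hand, $\Phi(D')-\Phi(D)\le(1-\delta)\sum_u(m_u+1)g_u(z_u)$ by Lemma~\ref{lem:psi}. So (c) holds for large $m$, with $\eta=\delta g_*/2$ and $\eps=\eta/4$.

If $n(D)\ge R/p$, then $\|pK(D)\|\ge1/\delta$, so $p\Phi(D)\ge(1-\delta)\Lambda_\delta$. Apply \eqref{eq:Nq} and let $\delta\to0$.
\end{proof}

\begin{lemma}[Lower bound on nucleation]\label{lem:lower}
We have $\liminf_{p\to0}p\log\inf_x\mu_p(\Nuc_x)\ge-2\lambda$.
\end{lemma}
\begin{proof}
Fix a small $\delta$ and a growth with $K_0=\{0\}$, $\|K_1\|\ge1/\delta$ and $W_\delta\le2\lambda+\delta$. Let a polygon $P$ expand in two stages: first as $x+sZ/p$ for $0\le s\le2\delta$, and then as $x+(K_s+2\delta Z)/p$ for $0\le s\le1$. We make a droplet containing $x$ cross the lines in the order in which $P$ reaches them, breaking ties arbitrarily.

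Suppose that $P$ has just reached a line $\chi$ that is outer for the current droplet. All lines meeting the interior of $P$ have been crossed. So a tile in the relative interior of the face $\chi\cap P$ lies in the near half-plane of every other outer line. By Lemma~\ref{lem:shape}(2) it is a wall tile. By Lemma~\ref{lem:ops}(2), the droplet crosses $\chi$ if $A$ contains a helper of such a tile. The resulting sequence of droplets is deterministic and the requirements are increasing events, so by the Harris inequality we may multiply their probabilities.

\emph{First stage.} For $i$ above a constant $i_0$, the $i$-th line reached in a given direction has at least $ci$ tiles inside the corresponding face. To cross the earlier lines, infect a bounded segment of each of the two lines through $x$, and start from the closure of this set. The first stage has probability at least
\[p^C\exp\Bigl(-\frac{2d}p\int_0^{C\delta}f(cz)\dd z\Bigr).\]

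\emph{Second stage.} Cut $[0,1]$ into finitely many intervals, during each of which the ends of the faces of $K_s$ move by less than $\delta/2$. Fix such an interval and a direction $u$. Put $z=\max_sL_u(K_s)+\delta$, and let $\Delta h$ be the increase of $h_u(K_s)$ over the interval. There is one window of width $z/p$ that crosses all the corresponding $u$-faces of $P$ in their relative interiors. Group the $\Delta h/p+O(1)$ lines to be crossed into blocks of size $m$. By Lemma~\ref{lem:cost}, they are crossed with probability at least
\[\exp\bigl(-(\Delta h/p)(g_u(z)+\eps+C_1/m)-O(1)\bigr).\]
Here $g_u(z)\le g_u(L_u(K_s)+\delta)$ throughout the interval, and $\eps+C_1/m$ is arbitrarily small. So the second stage has probability at least $\exp(-(W_\delta+o(1))/p)$.

\emph{Conclusion.} The droplet now meets at least $1/(\delta p)$ lines. The greedy growth takes it to $\lceil p^{-4}\rceil$ lines with probability at least $\exp(-\frac1p\int_{1/(2\delta)}^\infty f(z/d)\dd z)$. Every infected tile that we used lies in the final droplet or next to it, so $\Nuc_x$ holds. Both integrals tend to $0$ with $\delta$.
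\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower}, with \eqref{eq:Nbounds} and \eqref{eq:rule}, give the analogue of Holroyd's theorem.

\begin{theorem}[Sharp threshold on multigrid tilings]\label{th:multigrid}
Let $\T$ be a multigrid tiling and let $\lambda$ be as in Definition~\ref{def:lambda}. Then $0<\lambda<\infty$ and, for every $\eps>0$,
\[\lim_{p\to0}\ \sup_{t\in\T}\ \mu_p\bigl(|p\log\tau_t-\lambda|>\eps\bigr)=0 .\]
\end{theorem}

\subsection{Explicit constants}

Suppose now that the multigrid is equiangular, and put $\rho=\cot\frac\pi{2d}$. Each line carries $\sum_{i=1}^{d-1}\sin\frac{i\pi}d=\rho$ tiles per unit length. The polygon $Z$ is regular with inradius $\rho/2$, so $\|Z\|=d\rho$ and $\area(Z)=d\rho/2$.

\begin{lemma}[Regular polygons are optimal]\label{lem:iso}
Let $g$ be smooth, positive, decreasing and convex on $(0,\infty)$. If $g_u\le g$ for all $u$, then $2\lambda\le d\rho\int_0^\infty g$. If $g_u\ge g$ for all $u$, then $2\lambda\ge d\rho\int_0^\infty g$.
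\end{lemma}
\begin{proof}
The first claim is obtained by growing multiples of $Z$. For the second, take any growth with $\|K_1\|\ge1/\delta$ and parametrise it by $s=\|K\|/(d\rho)\in[0,s_1]$. The perimeter is linear in the $h_u$, with equal coefficients by symmetry, so $K$ has the same perimeter as $sZ$. The regular $2d$-gon has the largest area among polygons with at most $2d$ sides and given perimeter. So the deficit
\[e(s)=d\rho s^2/2-\area(K)\]
is non-negative, and $e(0)=0$. Put $\tilde g=g(\cdot+\delta)$. By convexity, $\tilde g(L_u)\ge\tilde g(s)+\tilde g'(s)(L_u-s)$. Also $\sum_uh_u'=d\rho$, and $\sum_uL_uh_u'$ is the derivative of the area. Therefore
\[W_\delta-d\rho\int_0^{s_1}\tilde g\ \ge\ -\int_0^{s_1}\tilde g'e'\ =\ -\tilde g'(s_1)e(s_1)+\int_0^{s_1}\tilde g''e\ \ge\ 0 .\]
Since $s_1\ge1/(d\rho\delta)$, the claim follows on letting $\delta\to0$.
\end{proof}

Let $d$ be odd. The mirror image of a family in a line of a second family then has the direction of a third family, because no two lines are perpendicular. The first and third families cross that line with the same spacing, so their crossings alternate. Hence tiles on distinct parallel lines are never adjacent, and $b_k=0$.

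Write $a_k=\rho\kappa_k$. Two tiles of $\chi_k$ share their far neighbour exactly when the three tiles bound a triangular cell of the multigrid. So
\begin{equation}\label{eq:kappa}
\kappa_k=2-(\text{number of triangular cells bordering }\chi_k\text{ on the far side, per tile of }\chi_k),
\end{equation}
and $\frac32\le\kappa_k\le2$. Suppose that $(\kappa_k)$ has a limiting distribution, that of a variable $\kappa$, which is the same for all $u$. Then $g_u(z)=\mathbb Ef(\rho\kappa z)$, and Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:formula}
\lambda=\frac{d\pi^2}{12}\,\mathbb E\,\frac1\kappa .
\end{equation}

\begin{lemma}[Triangles of the pentagrid]\label{lem:penta}
In a Penrose multigrid, for every $u$, the sequence $(\kappa_k)$ is distributed as $\kappa(\omega)$ with $\omega$ uniform in $[0,1]$. The function $\kappa$ is affine between the points $0,\ \ph^{-2},\ \ph^{-1},\ 1$, where it takes the values $\ph,\ \ph,\ 5-\frac32\sqrt5,\ \frac32$.
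\end{lemma}
\begin{proof}
Indices are taken modulo $5$, and braces denote fractional parts. We use the relations
\[\textstyle\sum_j\theta_j=0,\qquad\xi_{j-1}+\xi_{j+1}=\xi_j/\ph,\qquad\xi_{j-2}+\xi_{j+2}=-\ph\,\xi_j .\]
They are preserved by shifting the indices, by $j\mapsto-j$, and by changing all signs. So we may take $u=\xi_0$.

\emph{Which triangles are cells.} A triangle formed by three lines is isosceles. Its base is in some family $j$, and its legs are in the families $j\pm1$ (acute case) or $j\pm2$ (obtuse case). Call it \emph{positive} if $\theta_j$ is larger at the apex than on the base, and let $s$ be the difference. Negative triangles are treated by changing all signs. We claim that a positive triangle is a cell if and only if, at its apex,
\begin{equation}\label{eq:cell}
s+\{\theta_{j+2}\}<1\quad\text{(acute)},\qquad\ph s<\{\theta_{j+1}\}<1-\ph^2s\quad\text{(obtuse)}.
\end{equation}
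Take $j=0$. From the apex to one end of the base, $(\theta_0,\dots,\theta_4)$ changes by
\begin{equation}\label{eq:increments}
s(-1,0,1,\ph^{-1},-\ph^{-1})\quad\text{(acute)},\qquad s(-1,-\ph,0,\ph,1)\quad\text{(obtuse)}.
\end{equation}
The other end is obtained by negating the indices. In the acute case, let $v=\{\theta_2\}$ at the apex, so that $\theta_3\equiv-s-v$ there modulo $1$. On the triangle, both $\theta_2$ and $-\theta_3$ range over $[v,v+s]$, up to an integer shift. In the obtuse case, let $v=\{\theta_1\}$. Then $\theta_1$ and $-\theta_4$ range over $[v-\ph s,v+s]$ and $[v,v+\ph^2s]$. These ranges avoid the integers exactly when \eqref{eq:cell} holds. In that case the three other coordinates, each of which is an integer on one side, vary by less than $1$. So no line cuts the triangle, and the claim follows.

\emph{Counting along a line.} On a line $\chi$ of family $0$, the quantity $\omega=\{\theta_1+\theta_4\}$ is constant, and $\theta_2+\theta_3\equiv-\omega$. From one line to the next, $\omega$ increases by $1/\ph$ modulo $1$, so it is equidistributed. Choose the unit of length along $\chi$ so that the families $1$ and $4$ each cross it with density $1$. The families $2$ and $3$ then have density $1/\ph$, and tiles have density $2\ph$. There are four kinds of triangular cells on the far side. In each, the equidistribution comes from the irrationality of $\ph$.
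\begin{itemize}
\item \emph{Acute, with base $\chi$.} The apex has $\omega+s/\ph\in\ZZ$, so $s=\ph(1-\omega)$. Such apexes have density $1$, and $\{\theta_2\}$ is equidistributed among them. The cells have density $(1-\ph(1-\omega))_+$.
\item \emph{Obtuse, with base $\chi$.} Here $s=(1-\omega)/\ph$. The apexes have density $1/\ph$, and $\{\theta_1\}$ is equidistributed. The cells have density $\ph^{-1}(1-\ph^2(1-\omega))_+$.
\item \emph{Acute, with leg $\chi$, so that $j=1$ or $4$.} By \eqref{eq:increments}, the far side holds the negative triangles. For $j=1$ the apexes have density $1/\ph$, the height $s=\{-\theta_1\}$ is equidistributed, and the condition is $s+\omega<1$. The cells have density $(1-\omega)/\ph$, and the same holds for $j=4$.
\item \emph{Obtuse, with leg $\chi$, so that $j=3$ or $2$.} The far side holds the positive triangles. For $j=3$ the apexes have density $1$, the height $s=\{\theta_3\}$ is equidistributed, and the condition is $\ph s<\omega<1-\ph^2s$. The cells have density $\min(\omega/\ph,(1-\omega)/\ph^2)$, and the same holds for $j=2$.
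\end{itemize}
The total density is affine between $0,\ph^{-2},\ph^{-1},1$, where it equals $2/\ph$, $2/\ph$, $3/\ph^2$ and $\ph$. Divide by $2\ph$ and use \eqref{eq:kappa}.
\end{proof}

\begin{theorem}[Explicit thresholds]\label{th:explicit}
As $p\to0$, uniformly in the tile $t$, the variable $p\log\tau_t$ converges in probability to
\begin{enumerate}
\item the constant \eqref{eq:penrose}, on every Penrose rhombus tiling;
\item $\pi^2/6$, on the rhombille tiling;
\item a constant in $[d\pi^2/24,\ d\pi^2/18]$, on every equiangular multigrid tiling with $d$ odd.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $\kappa_*=5-\frac32\sqrt5$. Then $\kappa_*-\ph=\ph^{-6}/2$ and $\kappa_*-\frac32=\ph^{-4}$. The three intervals of Lemma~\ref{lem:penta} have lengths $\ph^{-2}$, $\ph^{-3}$ and $\ph^{-2}$. Hence
\[\mathbb E\,\frac1\kappa=\frac1{\ph^3}+2\ph^3\log\frac{\kappa_*}\ph+\ph^2\log\frac{2\kappa_*}3 ,\]
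and \eqref{eq:formula} gives \eqref{eq:penrose}. Some Penrose tilings do not come from a multigrid without triple points. They are covered as well: the event $\{\tau_t\le T\}$ depends on a finite patch, this patch occurs in every Penrose tiling, and Theorem~\ref{th:multigrid} is uniform in $t$.

(2) In the kagome lattice, triangles and hexagons alternate along each side of a line. So $\kappa=3/2$ in \eqref{eq:formula}.

(3) We have $f(2\rho z)\le g_u(z)\le f(\frac32\rho z)$. Apply Lemma~\ref{lem:iso}.
\end{proof}

\section{Open questions}\label{sec:open}

By Theorem~\ref{th:explicit}, the upper constant in Theorem~\ref{th:time} is optimal for $d=3$, and within a factor $4/3$ of optimal for every odd $d$. We have no example matching the lower constant $\pi^2/48$.

\begin{question}[Extremal tilings]
What are the best constants in Theorem~\ref{th:time} for a given $d$? Is the square grid the fastest multigrid tiling?
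\end{question}

Appendix~\ref{app:oscillation} shows that some regularity is needed for $p\log\tau$ to converge. Our proof uses the straightness of the lines and Lemma~\ref{lem:density}, which are not available for general substitution tilings.

\begin{question}[Repetitive tilings]
Does $p\log\tau$ converge on every linearly repetitive rhombus tiling?
\end{question}

Finally, there is a gap between Theorem~\ref{th:invasion} and the example of Appendix~\ref{app:hyperbolic}.

\begin{question}[Small angles]
Is invasion almost sure for all $p>0$ on every rhombus tiling whose adjacency graph has subexponential growth?
\end{question}

\appendix

\section{A rhombus tiling without invasion}\label{app:hyperbolic}

\begin{proposition}
There is a locally finite edge-to-edge rhombus tiling of the Euclidean plane on which $\mu_p(I)=0$ for all small $p>0$.
\end{proposition}
\begin{proof}
Take the tiling of the hyperbolic plane by regular right-angled pentagons. Its graph of vertices and edges is 4-regular and non-amenable. On any such graph, the 2-neighbour process has $\mu_p(I)=0$ for small $p$, by Balogh, Peres and Pete \cite[Theorem 1.4]{BPP}. We realise this graph as the adjacency graph of a rhombus tiling, using de Bruijn's duality (compare \cite{KS}).

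Work in the Klein disc, with the origin inside a pentagon. The edges extend to chords, two through each vertex. For a chord $\chi$, let $e_\chi$ be its Euclidean unit normal pointing away from the origin. For a pentagon $P$, let $v(P)$ be the sum of the $e_\chi$ over the chords separating $P$ from the origin. The four pentagons at a vertex are sent to the corners of a unit rhombus. Extending affinely, we get a continuous map from the dual square complex to $\RR^2$.

The edges leaving $v(P)$ are the outer normals of the convex polygon $P$. So the rhombuses fit exactly once around $v(P)$, and the map is a local homeomorphism. All chords are at distance at least some $c>0$ from the origin. If $j$ chords separate $P$ from the origin and $x\in P$, then $|v(P)|\ge\langle v(P),x\rangle\ge cj$. So the map is proper. A proper local homeomorphism from a connected surface to $\RR^2$ is a covering, and hence a homeomorphism. The rhombuses therefore tile the plane.
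\end{proof}

\section{A rhombus tiling without a threshold constant}\label{app:oscillation}

\begin{proposition}
There is a rhombus tiling with three edge directions, a tile $t$, and sequences $p_k,p_k'\to0$ such that
\[\mu_{p_k}\bigl(p_k\log\tau_t>\tfrac32\bigr)\to1,\qquad\mu_{p_k'}\bigl(p_k'\log\tau_t<\tfrac43\bigr)\to1 .\]
\end{proposition}
\begin{proof}
The rhombille tiling $\T_0$ is the projection along $(1,1,1)$ of the boundary of the pile of unit cubes at positions $v\in\ZZ^3$ with $v_1+v_2+v_3\le0$. Choose $a\in\ZZ^3$ with $a_1+a_2+a_3=R$, and add to the pile all cubes with $v\le a$ coordinatewise. We call this a \emph{bump of size $R$}. It changes the tiling only in a region of diameter $CR$. Each of its three flat faces contains a disc of radius $cR$ in which the adjacency graph is the square grid.

Fix $t$. We obtain $\T_k$ from $\T_{k-1}$ by adding a bump of size $R_k$ in the annulus with radii $R_k$ and $CR_k$ about $t$. The sequence $R_k$ is chosen inductively, and $\T$ is the limit tiling.

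In $\T_k$, the probability $\mu_p(\Nuc_x)$ is the same as in $\T_0$, except for a number of tiles $x$ that is polynomial in $1/p$. For these it is at most $e^{-c/p}$, by \eqref{eq:Nbounds}. Since $3/2<\pi^2/6$, Lemma~\ref{lem:upper} gives $\Sigma_p(e^{3/(2p)})\to0$. By Lemma~\ref{lem:time} we can choose $p_k<1/k$ such that $p_k\log\tau_t>3/2$ with probability at least $1-1/k$ in $\T_k$. This event depends on a finite patch. We take $R_{k+1}>2R_k$ so large that later bumps avoid this patch and the earlier bumps. This gives the first limit in $\T$.

Now let $p=p_k'=5/(4\log R_k)$. For large $k$, at least $cR_k^2$ tiles $x$ of the $k$-th bump are so deep inside a flat face that the lower bound \eqref{eq:Nbounds} holds for them with $d=2$. Thus
\[\Sigma_p(CR_k)\ge cp\exp\Bigl(\frac1p\Bigl(\frac52-\frac{2\pi^2}9\Bigr)\Bigr),\]
which is exponentially large in $1/p$. By Lemma~\ref{lem:time}, $\tau_t\le Cp^{-33}R_k$ with probability tending to $1$, and then $p\log\tau_t\le\frac54+o(1)$.
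\end{proof}

\begin{thebibliography}{BDMS23}

\bibitem[AL88]{AL} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem[BPP06]{BPP} J. Balogh, Y. Peres and G. Pete. Bootstrap percolation on infinite trees and non-amenable groups. \emph{Combin. Probab. Comput.} 15 (2006), 715--730.

\bibitem[BDMS23]{BDMS} B. Bollob\'as, H. Duminil-Copin, R. Morris and P. Smith. Universality for two-dimensional critical cellular automata. \emph{Proc. Lond. Math. Soc.} 126 (2023), 620--703.

\bibitem[Bru81]{Bru81} N. G. de Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane, I and II. \emph{Indag. Math.} 43 (1981), 39--66.

\bibitem[Bru86]{Bru86} N. G. de Bruijn. Dualization of multigrids. \emph{J. Physique Colloques} 47 (1986), C3, 9--18.

\bibitem[BC19]{BC} N. Bushaw and D. W. Cranston. A note on bootstrap percolation thresholds in plane tilings using regular polygons. \emph{Australas. J. Combin.} 74 (2019), 486--497.

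\bibitem[CLR79]{CLR} J. Chalupa, P. L. Leath and G. R. Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C} 12 (1979), L31--L35.

\bibitem[DH23]{DH} H. Duminil-Copin and I. Hartarsky. Sharp metastability transition for two-dimensional bootstrap percolation with symmetric isotropic threshold rules. arXiv:2303.13920.

\bibitem[Ent87]{Ent} A. C. D. van Enter. Proof of Straley's argument for bootstrap percolation. \emph{J. Stat. Phys.} 48 (1987), 943--945.

\bibitem[ELT24]{ELT} S. Esnay, V. Lutfalla and G. Theyssier. Bootstrap percolation on rhombus tilings. arXiv:2409.02520.

\bibitem[Fin92]{Fin} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem[Gri99]{Gri} G. Grimmett. \emph{Percolation}. Second edition, Springer, 1999.

\bibitem[GS87]{GS} B. Gr\"unbaum and G. C. Shephard. \emph{Tilings and Patterns}. Freeman, 1987.

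\bibitem[HT24]{HT} I. Hartarsky and A. Teixeira. Bootstrap percolation is local. arXiv:2404.07903.

\bibitem[Hol03]{Hol} A. E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields} 125 (2003), 195--224.

\bibitem[Ken93]{Ken} R. Kenyon. Tiling a polygon with parallelograms. \emph{Algorithmica} 9 (1993), 382--397.

\bibitem[KS05]{KS} R. Kenyon and J.-M. Schlenker. Rhombic embeddings of planar quad-graphs. \emph{Trans. Amer. Math. Soc.} 357 (2005), 3443--3458.

\bibitem[KN74]{KN} L. Kuipers and H. Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.

\end{thebibliography}
\end{document}
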